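\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\def\cM{\mathcal{M}}
\def\cG{\mathcal{G}}
\def\cA{\mathcal{A}}
\def\cD{\mathcal{D}}
\def\cS{\mathcal{S}}
\def\tr{\mathrm{tr}\,}
\def\sgn{\mathrm{sgn}\,}

\begin{document}
\begin{center}
\LARGE {\bf Exact Hidden Conformal Symmetry of Extremal Kerr-Bolt Spacetimes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 2cm

\begin{abstract}
We show that the hidden conformal symmetry of extremal Kerr-Bolt (Kerr-NUT) spacetimes requires neither a low frequency nor a near region. For a massless scalar field at any real frequency off the superradiant bound, a first-order operator whose coefficients are entire functions of $r$ maps the solutions of the $SL(2,R)$ Casimir equation onto those of the full radial equation. The same holds for non-extremal Kerr and Kerr-Bolt black holes outside the interval between the two horizon frequencies. Apart from a discrete set of separation constants, this gives exact $SL(2,R)\times SL(2,R)$ generators, which act at fixed conformal weight.

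We also prove that the near-region expansion of this operator converges uniformly through extremality, and we express the exact absorption probability in terms of the chiral CFT correlator.
\end{abstract}

\newpage

\section{Introduction}
The Kerr/CFT correspondence \cite{ghss} relates the extremal Kerr black hole to a chiral conformal field theory through the symmetries of its near-horizon geometry. Castro, Maloney and Strominger \cite{cms} found a second source of conformal symmetry in the wave equation. At low frequency and in the near region, its radial part is the eigenvalue equation of an $SL(2,R)$ Casimir. The authors of \cite{clz} constructed the conformal coordinates needed at zero Hawking temperature. For spacetimes with NUT charge, the non-extremal case was treated in \cite{gks} and the extremal case by Setare and Kamali \cite{sk} (see \cite{sakti} for charged and AdS backgrounds). In all these works some terms of the wave equation are dropped. With NUT charge $n$ this is a serious restriction. If the Misner string is removed by making time periodic \cite{misner}, then $4n\omega$ is an integer, and the condition $|n\omega|\ll1$ leaves only $\omega=0$.

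Later works went beyond this approximation in several directions. The authors of \cite{clmr} obtained the CFT temperatures from the monodromies of the full radial equation and identified the conformal weight with the monodromy exponent at infinity. Their method was applied to Kerr-NUT in \cite{pr}. It does not provide generators that act on the full equation. Lowe, Messamah and Skanata \cite{lms} used the series of Mano, Suzuki and Takasugi \cite{mst} to write an exact Kerr mode as an infinite sum of representations of the near-region algebra. Such series are also known for extremal Kerr \cite{cz} and for Kerr-NUT \cite{dmp}. The Love symmetry of \cite{cdi} again acts on a truncated equation. More recently exact symmetries were found for stationary fields \cite{lup,gm}, that is, at $\omega=0$. Closest to our method is \cite{cip}, where solutions of the confluent Heun equation are computed order by order as combinations of one hypergeometric function and its derivative.

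In this paper we construct the symmetry at finite frequency with no term dropped. We first show that the full radial equation is equivalent to a single Casimir equation, by a transformation that is holomorphic for all $r$, including the degenerate horizon. The tool is the classical principle that monodromy and Stokes data determine a linear system up to such a transformation \cite{birk}. It can fail when these data degenerate, and we prove a strict inequality that rules this out for the extremal black hole at real frequencies off the superradiant bound. Then we obtain the exact generators. They keep the conformal weight fixed and let the separation constant vary with $\omega$ and $m$. After that we prove convergence of the near-region expansion and recover the $SL(2,R)$ of \cite{sk} as $\omega\to0$. Finally we compute the real-time correlator and the absorption probability. The non-extremal case, which includes the Kerr black hole of \cite{cms}, is carried along in the construction.

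\section{Kerr-Bolt black hole}
With vanishing cosmological constant the metric is
\begin{equation}\label{metric}
ds^2=-\frac{\Delta}{\rho^2}(dt+Pd\varphi)^2+\frac{\sin^2\theta}{\rho^2}\left[a\,dt-(r^2+n^2+a^2)d\varphi\right]^2+\frac{\rho^2dr^2}{\Delta}+\rho^2d\theta^2,
\end{equation}
where $M,a>0$ and
\begin{equation}
\rho^2=r^2+(n+a\cos\theta)^2,\qquad P=2n\cos\theta-a\sin^2\theta,\qquad \Delta=r^2-2Mr+a^2-n^2 .
\end{equation}
We put
\begin{equation}
x=r-M,\qquad \delta=\sqrt{M^2+n^2-a^2}\geq0,\qquad \Delta=x^2-\delta^2 .
\end{equation}
The horizons are at $r_\pm=M\pm\delta$, with angular velocities $\Omega_\pm=a/(r_\pm^2+n^2+a^2)$. The extremal black hole has $\delta=0$.

For $\Phi=e^{-i\omega t+im\varphi}S(\theta)R(r)$ the equation $\Box\Phi=0$ separates into
\begin{equation}\label{ang}
\frac{1}{\sin\theta}\partial_\theta(\sin\theta\,\partial_\theta S)-\frac{(m+P\omega)^2}{\sin^2\theta}S+\lambda S=0
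\end{equation}
and
\begin{equation}\label{rad0}
(\Delta R')'+\Big(\frac{K^2}{\Delta}-\lambda\Big)R=0,\qquad K=(r^2+n^2+a^2)\omega-am,
\end{equation}
where a prime denotes $\partial_x$. We have
\begin{equation}
K=\omega\Delta+C+px,\qquad C=2(M^2+n^2)\omega-am,\qquad p=2M\omega .
\end{equation}
Hence (\ref{rad0}) is, without approximation,
\begin{equation}\label{rad}
(\Delta R')'+\Big(\frac{N}{\Delta}+V\Big)R=ER,
\end{equation}
with
\begin{equation}\label{NVE}
N=C^2+2Cpx+p^2\delta^2,\qquad V=\omega^2(x^2+4Mx),\qquad E=\lambda-p^2-2\omega C+\omega^2\delta^2 .
\end{equation}
The near-region approximation of \cite{cms,gks,sk} consists in deleting $V$ and replacing $E$ by $l(l+1)$. We keep $V$ and $E$ as they are.

\section{Hidden conformal symmetry}
We use the coordinates
\begin{equation}\label{TL}
\tau=\frac{\varphi}{a},\qquad \sigma=-(2\pi T_L\varphi+2n_Lt),\qquad T_L=\frac{M^2+n^2}{2\pi aM},\qquad n_L=-\frac{1}{4M},
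\end{equation}
for which $e^{-i\omega t+im\varphi}=e^{-iC\tau-ip\sigma}$. Up to constant rescalings and shifts, the conformal coordinates of \cite{clz,sk} for $\delta=0$ are
\begin{equation}
w^+=\tau-\frac1x,\qquad w^-=e^{-\sigma},\qquad y^2=\frac{2}{x}e^{-\sigma},
\end{equation}
and those of \cite{cms,gks} for $\delta>0$ are
\begin{equation}
w^+=\sqrt{\frac{x-\delta}{x+\delta}}\,e^{\delta\tau},\qquad w^-=\sqrt{\frac{x-\delta}{x+\delta}}\,e^{-\sigma},\qquad y^2=\frac{2\delta}{x+\delta}e^{\delta\tau-\sigma}.
\end{equation}
The vector fields
\begin{equation}
H_1=i\partial_+,\qquad H_0=i\big(w^+\partial_++\tfrac12y\partial_y\big),\qquad H_{-1}=i\big((w^+)^2\partial_++w^+y\partial_y-y^2\partial_-\big)
\end{equation}
obey
\begin{equation}\label{alg}
[H_0,H_{\pm1}]=\mp iH_{\pm1},\qquad [H_{-1},H_1]=-2iH_0 .
\end{equation}
Exchanging $+$ and $-$ gives a second, commuting copy $\overline H_j$. For $\delta=0$ they read
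\begin{align}
&H_1=i\partial_\tau,\qquad H_0=i(\tau\partial_\tau-x\partial_x),\qquad H_{-1}=i\Big[\Big(\tau^2+\frac{1}{x^2}\Big)\partial_\tau-2\tau x\partial_x+\frac2x\partial_\sigma\Big],\nonumber\\
&\overline H_0=-i\partial_\sigma,\qquad \overline H_{\pm1}=ie^{\pm\sigma}\Big(\pm x\partial_x-\partial_\sigma-\frac1x\partial_\tau\Big).\label{gen}
\end{align}
For all $\delta\geq0$ the two copies have the common Casimir
\begin{equation}
H^2=-H_0^2+\tfrac12(H_1H_{-1}+H_{-1}H_1)=\partial_x\Delta\partial_x-\frac{\partial_\tau^2+2x\partial_\tau\partial_\sigma+\delta^2\partial_\sigma^2}{\Delta}.
\end{equation}
On a mode $e^{-iC\tau-ip\sigma}W(x)$ of weight $h$ the Casimir equation is therefore
\begin{equation}\label{cas}
(\Delta W')'+\frac{N}{\Delta}W=\mu W,\qquad \mu=h(h-1).
\end{equation}

We now look for a map
\begin{equation}\label{U}
R=UW=A(x)W+B(x)\Delta W',\qquad A,\ B\ \text{entire},
\end{equation}
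from the solutions of (\ref{cas}) to those of (\ref{rad}), which preserves the Wronskian $\Delta(W_1W_2'-W_2W_1')$. For the moment $\omega,m,\lambda$ may be complex. The vectors $(R,\Delta R')$ and $(W,\Delta W')$ satisfy $\Delta Y'=\cA Y$ and $\Delta Y_0'=\cA_0Y_0$, where
\begin{equation}
\cA=\begin{pmatrix}0&1\\Q&0\end{pmatrix},\quad \cA_0=\begin{pmatrix}0&1\\Q_0&0\end{pmatrix},\quad Q=(E-V)\Delta-N,\quad Q_0=\mu\Delta-N .
\end{equation}
Thus $U$ is the same thing as an entire matrix of unit determinant,
\begin{equation}\label{gauge}
\cG=\begin{pmatrix}A&B\\ \Delta A'+Q_0B&A+\Delta B'\end{pmatrix},\qquad \Delta\cG'=\cA\cG-\cG\cA_0 .
\end{equation}
Its inverse on solutions is $U^{-1}R=(A+\Delta B')R-B\Delta R'$. Any pair of fundamental matrices with equal Wronskians gives a solution $\cG=YY_0^{-1}$ of (\ref{gauge}). The problem is to make it single-valued and regular at the horizons.

Let $\cM$ be the monodromy of (\ref{rad}) along a circle enclosing the horizons. It has unit determinant, so its trace does not depend on the orientation. Equation (\ref{cas}) has exponents $-h$ and $h-1$ at infinity. A single-valued $\cG$ therefore requires
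\begin{equation}\label{trace}
\tr\cM(\omega,m,\lambda)=2\cos2\pi h .
\end{equation}
This is the weight proposed in \cite{clmr}. We let $h$ be any solution of (\ref{trace}).

Consider first $\delta=0$ and $C\neq0$. In the variable $z=-2iC/x$ both (\ref{rad}) and (\ref{cas}) take the form
\begin{equation}\label{normal}
\frac{d^2f}{dz^2}=\Big(\frac14-\frac kz+O(z^{-2})\Big)f,\qquad k=ip,
\end{equation}
with a coefficient holomorphic at $z=\infty$. We use the standard existence theorem for such a point \cite{olver}. There are unique solutions with
\begin{align}
f_1&=e^{-z/2}z^{k}\,(1+O(1/z)), && |\arg z|<3\pi/2,\nonumber\\
f_2&=e^{z/2}z^{-k}\,(1+O(1/z)), && |\arg z-\pi|<3\pi/2.\label{asym}
\end{align}
These estimates are uniform in closed subsectors and may be differentiated. The iteration that produces $f_1,f_2$ converges locally uniformly in the parameters, so they depend holomorphically on them. Write $\cM f(z)=f(e^{2\pi i}z)$ and $q=e^{2\pi ik}$. Two solutions with the same dominant behaviour in a sector differ by a recessive one, so
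\begin{equation}\label{stokes}
f_1=q\,\cM^{-1}f_1+s_1f_2,\qquad f_2=q\,\cM f_2+s_2f_1,
\end{equation}
with constants $s_1,s_2$. Solving for $\cM f_1$ and $\cM f_2$ gives $\tr\cM=q+q^{-1}-s_1s_2/q$, which is the known relation (see \cite{clmr,nas})
\begin{equation}\label{prod}
s_1s_2=2q\,(\cosh2\pi p-\cos2\pi h).
\end{equation}
Mark the quantities belonging to (\ref{cas}) with a superscript $0$. Then $s_1s_2=s_1^0s_2^0$. Suppose that
\begin{equation}\label{c1}
C\neq0,\qquad \cos2\pi h\neq\cosh2\pi p .
\end{equation}
All four constants are then nonzero, and we define
\begin{equation}\label{d}
Uf_1^0=d\,f_1,\qquad Uf_2^0=d^{-1}f_2,\qquad d^2=s_1^0/s_1 .
\end{equation}
This map preserves the Wronskian. The pair $(df_1,d^{-1}f_2)$ obeys (\ref{stokes}) with the constants $d^2s_1=s_1^0$ and $d^{-2}s_2=s_2^0$. Hence $U$ commutes with $\cM$, and $\cG$ is single-valued for $x\neq0$.

In the sector $-\pi/2<\arg z<3\pi/2$ we compute $\cG=YY_0^{-1}$ from the basis $(f_1^0,f_2^0)$ and its image. The factors $e^{\mp z/2}z^{\pm k}$ cancel, so $\cG$ is bounded as $z\to\infty$ in closed subsectors. In the sector $\pi/2<\arg z<5\pi/2$ the basis $(\cM^{-1}f_1^0,f_2^0)$ gives the same conclusion. The two sectors cover all directions. The singularity at $x=0$ is therefore removable, and $\cG$ is entire.

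Conversely, a bounded $\cG$ maps the solutions that are recessive on $\arg z=0$ and $\arg z=\pi$ to recessive solutions. The Wronskian and (\ref{stokes}) then force (\ref{d}). So $U$ is unique up to sign.

Next let $\delta>0$. Both equations have exponents $\pm i\alpha_+$ at $r_+$ and $\pm i\alpha_-$ at $r_-$, where
\begin{equation}
\alpha_\pm=\frac{K(r_\pm)}{2\delta},\qquad \alpha_+-\alpha_-=p,\qquad \alpha_++\alpha_-=\frac C\delta .
\end{equation}
If $2i\alpha_\pm\notin\mathbb Z$, the local monodromies $\cM_\pm$ have distinct eigenvalues, and their eigenvectors are the Frobenius solutions. Take a basis of unit Wronskian with $\cM_+=\mathrm{diag}(e^{2\pi\alpha_+},e^{-2\pi\alpha_+})$. The conditions $\tr\cM_-=2\cosh2\pi\alpha_-$ and $\tr\cM_+\cM_-=2\cos2\pi h$ are two independent linear equations for the diagonal entries of $\cM_-$. If $v$ is the upper entry, the determinant gives
\begin{equation}\label{off}
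(\cM_-)_{12}(\cM_-)_{21}=-(v-e^{2\pi\alpha_-})(v-e^{-2\pi\alpha_-}).
\end{equation}
Here $v=e^{\pm2\pi\alpha_-}$ exactly when $\cos2\pi h=\cosh2\pi(\alpha_+\pm\alpha_-)$. Suppose that
\begin{equation}\label{c2}
2i\alpha_\pm\notin\mathbb Z,\qquad \cos2\pi h\neq\cosh2\pi p,\qquad \cos2\pi h\neq\cosh(2\pi C/\delta).
\end{equation}
The matrices $\cM_-$ of the two equations then have the same diagonal and the same nonzero product (\ref{off}). A rescaling of one basis by $\mathrm{diag}(d,d^{-1})$, unique up to sign, makes them equal. The resulting $\cG$ is single-valued. At each horizon it maps Frobenius solutions to Frobenius solutions with the same exponents, so the singular factors cancel and $\cG$ is entire. Every admissible map commutes with $\cM_\pm$, so $U$ is again unique up to sign.

It remains to verify (\ref{c1}) and (\ref{c2}). Let $\omega\neq0$, $m$ and $\lambda$ be real, with $K(r_\pm)\neq0$. Near $x=\infty$ the function $\sqrt\Delta\,R$ satisfies an equation of the form (\ref{normal}), with the same $k$, in the variable $z=-2i\omega x$. So (\ref{asym})--(\ref{prod}) hold at infinity too. Since the radial equation is real, $f^*(z)=\overline{f(e^{i\pi}\bar z)}$ is a solution whenever $f$ is. Uniqueness in (\ref{asym}) gives $f_1^*=e^{-\pi p}f_2$ and $f_2^*=e^{\pi p}f_1$. We apply $*$ to the first relation in (\ref{stokes}), use $(\cM^{-1}f)^*=\cM f^*$, and compare with the second. The result is
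\begin{equation}\label{real}
s_2=e^{2\pi p}\,\overline{s_1}.
\end{equation}
As $q=e^{-2\pi p}>0$, equation (\ref{prod}) shows that $\cos2\pi h$ is real and at most $\cosh2\pi p$.

Suppose that equality holds, and put $\chi=\exp(i\int K\,dx/\Delta)$. By (\ref{real}) both Stokes constants at infinity vanish. There are then two solutions
\begin{equation}\label{inf}
\chi^{\pm1}\times(\text{a single-valued function of order }1/x\text{ at infinity}),
\end{equation}
with distinct monodromy eigenvalues $e^{\mp2\pi p}$.

Now we look at the horizons. If $\delta=0$, then by (\ref{prod}) one of the Stokes constants at $x=0$ vanishes. If it is $s_1$, then $\chi f_1$ is single-valued and bounded near $x=0$, and hence entire. If it is $s_2$, the same is true of $\chi^{-1}f_2$. If $\delta>0$, then $v=e^{-2\pi\alpha_-}$ and $\cM_-$ is triangular. A common eigenvector of $\cM_\pm$ then has the exponents $\pm(i\alpha_+,-i\alpha_-)$ at $(r_+,r_-)$, which are those of $\chi^{\pm1}$.

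In every case there is a nonzero solution of the form $\chi^{\pm1}\times(\text{entire})$. By its monodromy it is a multiple of the corresponding solution (\ref{inf}). The entire factor then tends to zero at infinity, and it vanishes by Liouville's theorem. This contradiction proves
\begin{equation}\label{bound}
\cos2\pi h<\cosh4\pi M\omega .
\end{equation}
So (\ref{c1}) holds. If $\delta>0$ and $K(r_+)K(r_-)=C^2-p^2\delta^2>0$, then $|C/\delta|>|p|$ and (\ref{c2}) holds as well. We have obtained our main result.

\medskip
\noindent{\it Let $\omega\neq0$, $m$ and $\lambda$ be real, with $(\omega-m\Omega_+)(\omega-m\Omega_-)>0$. For the extremal black hole this only means $\omega\neq m\Omega_+$. For every solution $h$ of (\ref{trace}) there is a Wronskian-preserving operator (\ref{U}) with entire coefficients, unique up to sign, which maps the solutions of the Casimir equation (\ref{cas}) onto the solutions of the full radial equation (\ref{rad}).}
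\medskip

At $\omega=0$ one simply takes $U=1$ and $\mu=\lambda$. The superradiant bound of the extremal black hole is treated in section 5.

Regularity at the horizon also fixes the temperature. Let $\delta=0$ and $C\neq0$. Suppose that a matrix $\cG$, holomorphic and invertible at $x=0$, relates (\ref{rad}) to a Casimir equation with other parameters $\tilde C,\tilde p$. The determinant of $\cA=\cG\cA_0\cG^{-1}+x^2\cG'\cG^{-1}$ gives $C^2+2Cpx=\tilde C^2+2\tilde C\tilde px$. Thus $(\tilde C,\tilde p)=\pm(C,p)$, and the identification (\ref{TL}) is forced up to an overall sign.

\section{Exact generators}
The generators change $\omega$ and $m$ but not $h$, so we have to solve (\ref{trace}) for $\lambda$. Put $\int dx/\sqrt\Delta=\mathrm{const}+i\vartheta$ along a large closed curve around the horizons. Then $\psi=\Delta^{1/4}R$ obeys Hill's equation $-\psi_{\vartheta\vartheta}+\mathcal V\psi=\lambda\psi$, with a smooth complex potential $\mathcal V$ of period $2\pi$ that does not depend on $\lambda$. The factor $\Delta^{1/4}$ changes sign along the curve. The basic estimates for the fundamental solutions \cite{pt} show that $\tr\cM$ is entire in $\lambda$ and that
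\begin{equation}\label{hill}
\tr\cM=-2\cos2\pi\sqrt\lambda+O\big(|\lambda|^{-1/2}e^{2\pi|\mathrm{Im}\sqrt\lambda|}\big)
\end{equation}
for any fixed complex $\omega,m$. In particular $\tr\cM$ is not constant, so the conditions
\begin{equation}\label{generic}
2h\notin\mathbb Z,\qquad \partial_\lambda\tr\cM\neq0
\end{equation}
exclude only a discrete set of $\lambda$. Moreover, if $2h\notin\mathbb Z$, Rouch\'e's theorem applied to (\ref{hill}) shows that (\ref{trace}) has simple roots for every complex $\omega,m$. Each simple root extends to a local holomorphic function $\lambda_h(\omega,m)$.

Now take a mode with parameters $(C_0,p_0,\lambda)$ that satisfies the assumptions of the main result and (\ref{generic}). Consider the points
\begin{equation}\label{lattice}
(C,p)=(C_0+ij'\delta,\ p_0+ij),\qquad j,j'\in\mathbb Z .
\end{equation}
At $(C_0,p_0)$ we take the branch $\lambda_h$ through the given $\lambda$, and at each of the other points we choose any branch. Conditions (\ref{c1}) and (\ref{c2}) are invariant under these shifts. Hence $U$ exists near each point and is holomorphic in $(C,p)$ there.

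Consider finite sums of functions $e^{-iC\tau-ip\sigma}\times(\text{polynomial in }\tau)$, with $(C,p)$ in (\ref{lattice}) and coefficients depending on $x>\delta$. All six vector fields preserve this class. For $\delta=0$ this is seen in (\ref{gen}). For $\delta>0$ their coefficients depend on $\tau,\sigma$ only through $e^{\pm\delta\tau}$ and $e^{\pm\sigma}$. On each term $i\partial_\sigma=p$, and $i\partial_\tau-C$ is nilpotent. So any function of $(C,p)$ that is holomorphic near the points (\ref{lattice}) acts by a finite Taylor sum, and this action respects products.

Let $\cS_0$ be the space of solutions of $H^2\Psi=\mu\Psi$ in this class. Let $\cS$ be the space of solutions, in the same class, of the full equation
\begin{equation}\label{pde}
\Big[\partial_r\Delta\partial_r-\frac{\big((r^2+n^2+a^2)\partial_t+a\partial_\varphi\big)^2}{\Delta}\Big]\Psi=\lambda_h(i\partial_t,-i\partial_\varphi)\,\Psi .
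\end{equation}
The vector fields commute with $H^2$, so they preserve $\cS_0$. By (\ref{gauge}), $U$ is a bijection from $\cS_0$ to $\cS$. We conclude:

\medskip
\noindent{\it The operators
\begin{equation}\label{exact}
\mathcal H_j=UH_jU^{-1},\qquad \overline{\mathcal H}_j=U\overline H_jU^{-1},\qquad j=0,\pm1,
\end{equation}
act on the space $\cS$ of exact solutions, which contains the given mode. They form two commuting copies of the algebra (\ref{alg}), and both Casimirs equal $h(h-1)$.}
\medskip

To return to four dimensions, let $S(\theta;\omega,m,\lambda)$ be the solution of (\ref{ang}) whose Cauchy data at $\theta=\pi/2$ are those of the given mode. It is entire in its parameters. Acting with $S(\theta;i\partial_t,-i\partial_\varphi,\lambda_h)$ embeds $\cS$ in the solutions of $\Box\Phi=0$ on $0<\theta<\pi$. As in \cite{cms,sk}, the symmetry is local. It does not preserve the identifications of the coordinates or regularity on the axis.

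The construction under (\ref{c1}) used only that $V$ is holomorphic at the horizon, so it applies more widely. With a cosmological constant and a field of mass $m_0$, the radial equation is
\begin{equation}
(\Delta_rR')'+\Big(\frac{\Xi^2K^2}{\Delta_r}-m_0^2r^2-\lambda\Big)R=0,
\end{equation}
where $\Delta_r$ is quartic and $\Xi$ is constant. At an extremal horizon $r_+>0$ we write $x=r-r_+$ and $\Delta_r=x^2b(x)$, with $b(0)>0$. Then $\sqrt b\,R$ satisfies (\ref{rad}) with $\delta=0$, with $C,p$ defined by $\Xi K/b=C+px+O(x^2)$, and with $V$ holomorphic wherever $b\neq0$. We define $h$ by a small circle around $x=0$. Under (\ref{c1}) the matrix $\cG$ is holomorphic at the horizon, and (\ref{gauge}) continues it along the exterior up to the next zero of $\Delta_r$. The reduction to Hill's equation, now with $\int dr/\sqrt{\Delta_r}$, shows that for $C\neq0$ only a discrete set of $\lambda$ is excluded. We do not claim (\ref{bound}) in this generality.

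\section{Near-region expansion}
We now compute $U$ explicitly for the metric (\ref{metric}). Fix $h$ with $2h\notin\mathbb Z$. We replace $V$ by $\epsilon V$, so that $\epsilon=1$ is the full equation, and write $E=\mu+e$ and $u=e-\epsilon V$. An order-by-order ansatz of the form (\ref{U}) was used in \cite{cip}. Here we need it uniformly in $\delta\geq0$, together with its convergence. Equation (\ref{gauge}) is equivalent to
\begin{equation}
(\Delta B')'+2A'=uB,\qquad (\Delta A')'+2Q_0B'+Q_0'B=uA .
\end{equation}
Postponing the normalization of $\det\cG$, we solve the first equation by
\begin{equation}
A=1-\frac12\Delta B'+\frac12\int_0^xuB\,dx .
\end{equation}
The second becomes
\begin{equation}\label{fix}
\cD B-e=-\epsilon V+\frac u2\int_0^xuB\,dx-u\Delta B'-\frac12(\Delta u)'B,
\end{equation}
where $\cD B=-\frac12(\Delta(\Delta B')')'+2Q_0B'+Q_0'B$. With $c=C^2+(p^2+\mu)\delta^2$ one finds
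\begin{align}
\cD x^j&=\gamma_jx^{j+1}-2(2j+1)Cp\,x^j+j(j^2\delta^2-2c)x^{j-1}-\tfrac12j(j-1)(j-2)\delta^4x^{j-3},\nonumber\\
\gamma_j&=\tfrac12(j+1)\left[(2h-1)^2-(j+1)^2\right].\label{Dx}
\end{align}
No $\gamma_j$ with $j\geq0$ vanishes. Hence $(e,B)\mapsto\cD B-e$ is a triangular bijection from pairs of a constant and a polynomial onto polynomials. So (\ref{fix}) has a unique formal solution $B=\sum_{j\geq1}\epsilon^jB^{(j)}$, $e=\sum_{j\geq1}\epsilon^je^{(j)}$ with polynomial $B^{(j)}$. Every term is also polynomial in $\omega$ and $m$. The first terms are
\begin{align}
B^{(1)}&=-\omega^2\Big[\frac{x}{4\mu-3}+\frac{2M}{\mu}+\frac{3Cp}{\mu(4\mu-3)}\Big],\nonumber\\
e^{(1)}&=\omega^2\Big[\frac{2c-\delta^2}{4\mu-3}+\frac{4MCp}{\mu}+\frac{6C^2p^2}{\mu(4\mu-3)}\Big].\label{first}
\end{align}
The determinant of $\cG$ is independent of $x$ and equals $1+O(\epsilon^2)$. We divide $A$ and $B$ by its square root, which keeps all terms polynomial. The corresponding branch is $\lambda_h=\mu+p^2+2\omega C-\omega^2\delta^2+e$. For $n=0$ and generic $l$, equating it to the spheroidal eigenvalue reproduces the $\omega^2$ and $\omega^3$ terms of the renormalized angular momentum $h-1$ given in \cite{lms}.

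Substituting $\omega=i\partial_t$ and $m=-i\partial_\varphi$, we see that at each order in $\epsilon$ all six generators (\ref{exact}) are differential operators. To first order
\begin{equation}
\mathcal H_j=H_j+\epsilon\,[U^{(1)},H_j]+O(\epsilon^2),\qquad U^{(1)}=B^{(1)}\Delta\partial_x-\tfrac12\Delta B^{(1)\prime},
\end{equation}
and likewise for $\overline{\mathcal H}_j$. For the extremal black hole $H_1$ and $\overline H_0$ are not corrected, while for example
\begin{equation}
\mathcal H_0=H_0+i\epsilon\Big[\frac{2x^3\partial_x-x^2}{4\mu-3}+\frac2\mu\Big(M-\frac{3\partial_\tau\partial_\sigma}{4\mu-3}\Big)x^2\partial_x\Big]\partial_t^2+O(\epsilon^2).
\end{equation}

To prove convergence, take a constant $\kappa>1$ and any positive radius $x_*\geq\kappa(1+|p|)(|C|+\delta)$. In terms of Taylor coefficients in $x$ we define
\begin{equation}
\|f\|=\sum_j|f_j|x_*^j,\qquad \|B\|_*=\sum_j(j+1)^3|B_j|x_*^{j+1}.
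\end{equation}
The ratio $|\gamma_j|/(j+1)^3$ lies between two positive constants that depend only on $h$. If only the first term of (\ref{Dx}) is kept, $(e,B)\mapsto\cD B-e$ is therefore an isomorphism between the Banach spaces with norms $|e|+\|B\|_*$ and $\|\cdot\|$. The other three terms have operator norm $O(1/\kappa)$, with a constant depending only on $h$. We fix $\kappa=\kappa(h)$ so large that the Neumann series gives an inverse whose bound depends only on $h$.

Next we use $\|fg\|\leq\|f\|\|g\|$, $\|\Delta\|\leq2x_*^2$, and the fact that $\Delta u$ has degree at most four. The last three terms of (\ref{fix}) are multilinear in $u$ and $B$, with the bounds
\begin{equation}
\tfrac12\|u\|^2\|B\|_*,\qquad 2\|u\|\|B\|_*,\qquad 4\|u\|\|B\|_* .
\end{equation}
Since $\|u\|\leq|e|+\|\epsilon V\|$, equation (\ref{fix}) is a contraction on a small ball once $\|\epsilon V\|$ is below a constant depending only on $h$. Its fixed point is holomorphic in $\epsilon,\omega,m$, and its Taylor series in $\epsilon$ is the formal solution. It satisfies
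\begin{equation}\label{est}
|e|+|A-1|+x_*|B|+|\det\cG-1|=O(\|\epsilon V\|)\qquad\text{for }|x|\leq x_* .
\end{equation}
Outside this disc the linear system (\ref{gauge}) has no finite singular point. So $\cG$ extends to all $x$, holomorphically in $\epsilon$.

Finally $\|V\|=|\omega x_*|^2+2|p||\omega x_*|$. We take the smallest allowed $x_*$, or an arbitrarily small one if $C=\delta=0$. This gives:

\medskip
\noindent{\it For $2h\notin\mathbb Z$ there is a constant $c_h>0$, depending only on $h$, such that the series for $\lambda_h$ and $U$ converge at $\epsilon=1$, locally uniformly in the whole $x$ plane, whenever}
\begin{equation}\label{domain}
|\omega|\,(|C|+\delta)\,(1+2M|\omega|)^2<c_h .
\end{equation}

The region (\ref{domain}) contains the low frequencies. At extremality it also contains a neighbourhood of the superradiant bound $C=0$ for every $\omega$. At $C=\delta=0$ the constant term of (\ref{fix}) gives $e=0$. So $U$ exists on the bound too, provided that $E=h(h-1)$ with $2h\notin\mathbb Z$.

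For modes that are regular on the axis, $h$ approaches an integer as $\omega\to0$, so this limit needs a separate argument. Let $\delta=0$, let $l\geq|m|\geq1$ be integers, and put $L=l(l+1)$. The potential in (\ref{ang}) is
\begin{equation}
\frac{(m+2n\omega\cos\theta)^2}{\sin^2\theta}-2am\omega+\omega^2(a^2\sin^2\theta-4an\cos\theta).
\end{equation}
For $|2n\omega|<|m|$ the first term alone gives the eigenvalue $L-4n^2\omega^2$ (see \cite{dmp}). First-order perturbation theory in the last term, together with (\ref{NVE}), gives
\begin{equation}\label{xi}
E=L+\xi\omega^2,\qquad \xi=-a^2\Big(7+\frac{2L-1-2m^2}{4L-3}\Big)+O(\omega).
\end{equation}
We treat $(\omega,C,\xi)$ as independent complex variables near their limiting values. As a reference we take (\ref{cas}) with $\mu=L$ and the same $C,p$. It has a single-valued solution $g_1=x^{-l-1}(1+O(1/x))$. Let $g_2$ be a second solution with unit Wronskian, holomorphic in the parameters. At $p=0$ all solutions are combinations of $e^{\pm z/2}$ times polynomials in $1/z$. So in the basis $(g_1,g_2)$ the reference monodromy is upper triangular, with unit diagonal and off-diagonal entry $O(\omega)$.

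The exact monodromy is this matrix times the value, after one turn, of the solution of
\begin{equation}
Z'=\omega^2(\xi-x^2-4Mx)\begin{pmatrix}-g_1g_2&-g_2^2\\ g_1^2&g_1g_2\end{pmatrix}Z
\end{equation}
that starts at the identity. The lower left entry of the coefficient matrix is $O(x^{-2l})$ at infinity and has no residue. Hence $\cM_{21}=O(\omega^4)$, while $\cM_{12}=O(\omega)$. At $p=0$ the series at infinity give
\begin{equation}
(2l+1)g_1g_2=\frac1x+\frac{2C^2}{(4L-3)x^3}+O(x^{-4}).
\end{equation}
Therefore
\begin{equation}
\cM_{22}=1+2\pi i\eta_0\omega^2+O(\omega^3),\qquad \eta_0=\frac{1}{2l+1}\Big(\xi-\frac{2C^2}{4L-3}\Big),
\end{equation}
and $\det\cM=1$ gives $\tr\cM=2-4\pi^2\eta_0^2\omega^4+O(\omega^5)$. At the values (\ref{xi}) we have $\eta_0\neq0$. So (\ref{trace}) has a holomorphic solution $h=l+1+\eta\omega^2$ with $\eta=\eta_0+O(\omega)$. On the regular modes it is
\begin{equation}
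h=l+1-\frac{2(15l^2+15l-11)}{(2l-1)(2l+1)(2l+3)}(M^2+n^2)\,\omega^2+O(\omega^3).
\end{equation}
Since $\partial_\xi\eta\neq0$, condition (\ref{generic}) holds for small $\omega\neq0$, and we may use $(\omega,C,\eta)$ as variables.

The two Stokes constants of the reference equation vanish at $p=0$. By (\ref{prod}) their product has a double zero, so each has a simple zero. Both $s_1$ and $s_1^0$ differ from the reference value by $O(\omega^2)$. Hence $d^2=1+O(\omega)$ and, for a suitable sign, $U=1+O(\omega)$, holomorphically in $(\omega,C,\eta)$. The same estimate then holds after differentiating with respect to $C$ at fixed $\omega$ and $h$. The $H_j$ do not change $\omega$, so
\begin{equation}
\mathcal H_j=H_j+O(\omega),
\end{equation}
locally uniformly in $x>0$. The $SL(2,R)$ of \cite{sk} is thus the zero-frequency limit of the exact one.

\section{Real-time correlator}
We take $\delta=0$, $\omega>0$, real $C\neq0$, real $\lambda$, and $2h\notin\mathbb Z$. Outside the horizon $z=-2iC/x$ has argument $-\frac\pi2\sgn C$, and $f_1\propto e^{iC/x}x^{-ip}$ is the ingoing solution. Equation (\ref{cas}) has the solutions $W_h=e^{-z/2}z^hF(h-k,2h,z)$ and $W_{1-h}$, where $F$ is the Kummer function. Their images
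\begin{equation}
R_h=UW_h,\qquad R_{1-h}=UW_{1-h}
\end{equation}
are exact solutions with monodromy $e^{\pm2\pi ih}$. They take the place of the powers $r^{-h}$ and $r^{h-1}$ of the near region. Their relative normalization is unambiguous, because $U$ is unique up to sign.

Applying $U$ to the connection formula of the Whittaker function $f_1^0$ \cite{olver}, we get the exact ingoing mode
\begin{equation}\label{Rin}
R_{\rm in}=d\,f_1=\frac{\Gamma(2h-1)}{\Gamma(h-ip)}\,\big(R_{1-h}+G_RR_h\big).
\end{equation}
The ratio of response to source is
\begin{equation}\label{GR}
G_R=\frac{\Gamma(1-2h)\,\Gamma(h-2iM\omega)}{\Gamma(2h-1)\,\Gamma(1-h-2iM\omega)} .
\end{equation}
So the retarded function of \cite{clz,sk} keeps its form at finite frequency, with $h$ given by (\ref{trace}).

To relate $G_R$ to scattering from infinity we use the Couch-Torrence inversion \cite{ct}. Both $K/x=\omega x+p+C/x$ and $(x\partial_x)^2$ are invariant under $x\to C/(\omega x)$, and $(x^2R')'=x^{-1/2}[(x\partial_x)^2-\frac14](x^{1/2}R)$. Hence
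\begin{equation}
(IR)(z)=z\,\zeta^{-1/2}R(\zeta/z),\qquad \zeta=4\omega|C|\,e^{-i\pi(1+\sgn C)/2},
\end{equation}
is an involution on the solutions of (\ref{rad}). It reverses the monodromy, so $IR_h=\beta R_{1-h}$ and $IR_{1-h}=\beta^{-1}R_h$. Evaluating at the fixed point gives
\begin{equation}
\beta=\frac{R_h(\zeta^{1/2})}{R_{1-h}(\zeta^{1/2})}.
\end{equation}
The denominator is nonzero, since otherwise two independent solutions would have a common zero.

On the exterior $\zeta/z=-2i\omega x$, so $R_{\rm up}=IR_{\rm in}$ is outgoing at infinity. By (\ref{asym}) the conserved flux $\mathcal F=\mathrm{Im}(\bar R\Delta R')$ takes the values
\begin{equation}
\mathcal F_{\rm in}=-C|d|^2e^{\pi p\,\sgn C},\qquad \mathcal F_{\rm up}=|C||d|^2e^{\pi p}.
\end{equation}
Since $\Delta\partial_x=2iC\partial_z$ and $U$ preserves Wronskians, (\ref{Rin}) gives
\begin{equation}
\mathcal W=\Delta(R_{\rm in}R_{\rm up}'-R_{\rm up}R_{\rm in}')=2iC(2h-1)\frac{\Gamma(2h-1)^2}{\Gamma(h-ip)^2}\,\big(\beta^{-1}-\beta G_R^2\big).
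\end{equation}
In the expansion of $R_{\rm in}$ in $R_{\rm up}$ and its complex conjugate, the incoming coefficient has modulus $|\mathcal W|/(2\mathcal F_{\rm up})$. The absorption probability is therefore $-4\mathcal F_{\rm in}\mathcal F_{\rm up}/|\mathcal W|^2$, that is,
\begin{equation}\label{abs}
\mathcal P=\sgn C\;\frac{e^{\pi p(1+\sgn C)}\,|\Gamma(h-ip)|^4}{|\Gamma(2h-1)\Gamma(2h)|^2}\;\frac{|d|^4|\beta|^2}{|1-\beta^2G_R^2|^2}.
\end{equation}
If $\mu$ is real, then (\ref{real}) holds at the horizon for both equations, and (\ref{prod}) gives $|d|=1$. For Kerr, formulas with this structure follow from the series of \cite{mst,cz}. In (\ref{abs}) the Gamma functions come from a single representation.

\section{Microscopic description}
At extremality (\ref{TL}) gives $T_L=a/(2\pi M)$, and the left-moving frequency is $\omega_L=2\pi T_Lp=2a\omega$. Then
\begin{equation}
G_R=\frac{\Gamma(1-2h)}{\Gamma(2h-1)}\,\frac{\Gamma\big(h-i\frac{\omega_L}{2\pi T_L}\big)}{\Gamma\big(1-h-i\frac{\omega_L}{2\pi T_L}\big)} .
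\end{equation}
We continue this at fixed $h$ to $\omega_L=i\omega_E$, where $\omega_E$ is a Matsubara frequency. The reflection formula turns it into a constant multiple of
\begin{equation}
e^{i\omega_E/2T_L}\,\Gamma\Big(h+\frac{\omega_E}{2\pi T_L}\Big)\Gamma\Big(h-\frac{\omega_E}{2\pi T_L}\Big),
\end{equation}
which is the thermal two-point function of a chiral primary of weight $h$ \cite{clz}.

As a check of (\ref{abs}), let $C\to0$ at fixed $\omega$ and real $h>1/2$, on the branch of section 5. The estimate (\ref{est}) with $x_*=\sqrt{|C|/\omega}$ gives $\beta=\zeta^{h-1/2}(1+o(1))$. Hence
\begin{equation}
\mathcal P\simeq\sgn C\;(4\omega|C|)^{2h-1}\,\frac{e^{\pi p(1+\sgn C)}\,|\Gamma(h-ip)|^4}{\Gamma(2h-1)^2\,\Gamma(2h)^2},
\end{equation}
which has the known form of scattering near the superradiant bound \cite{bhss}.

By the last paragraph of section 3, $T_L$ receives no correction at finite frequency. With the central charge $c_L=12Ma$ used in \cite{sk}, which we do not derive here, the Cardy formula therefore still gives
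\begin{equation}
\frac{\pi^2}{3}c_LT_L=2\pi a^2=\pi(r_+^2+a^2+n^2),
\end{equation}
one quarter of the horizon area.

\section{Conclusion}
We have removed the low-frequency and near-region assumptions from the hidden conformal symmetry of extremal Kerr-Bolt black holes. At every real frequency off the superradiant bound, the full radial equation of a massless scalar is equivalent to one $SL(2,R)$ Casimir equation, by a transformation that is entire in $r$. This includes the nonzero frequencies allowed by Misner's identification, which the near-region approximation cannot reach. The absence of exceptional cases follows from the strict inequality (\ref{bound}). The same result holds for non-extremal Kerr and Kerr-Bolt black holes outside the interval between $m\Omega_+$ and $m\Omega_-$.

Apart from a discrete set of separation constants, each such mode lies in an exact representation of the algebra $SL(2,R)\times SL(2,R)$ with a single value of the Casimir. The generators are no longer vector fields, although they are differential operators at each order of the near-region expansion. They move the separation constant along a chosen branch of (\ref{trace}), and like the original generators they are only locally defined. For massive fields and a nonzero cosmological constant we have proved the equivalence under condition (\ref{c1}). Whether this condition can fail at a real frequency off the superradiant bound in those cases is left open.

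\end{document}
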